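\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trop}{trop}
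\DeclareMathOperator{\floor}{floor}

\title[A direct proof of the Psi-floor diagram formula]
  {A direct proof of the Psi-floor diagram formula for plane descendant
  invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14N35, 14T90, 14N10}
\keywords{Descendant invariants, tropical curves, floor diagrams}

\begin{document}

\begin{abstract}
  Block, Gathmann, and Markwig proved that the rational relative Gromov-Witten
  invariants of the plane with Psi-classes at point conditions can be computed
  by counting tropical curves or Psi-floor diagrams. We give a short proof of
  this theorem that uses no recursion, degeneration formula, logarithmic
  geometry, or tropical intersection theory. Up to a labeling factor, the
  invariant is the degree of an explicit map from a complete intersection in
  $M_{0,r}$ to a torus, and this degree can be read off at the corners of the
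  boundary. The Caporaso-Harris formula for these invariants follows as a
  corollary.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{descendant Gromov-Witten invariants} of $\PP^2$ are intersection
numbers of incidence conditions and cotangent line classes $\psi_i$ on spaces
of stable maps. We consider rational curves of degree $d$, and allow
Psi-classes only at marked points that are mapped to given points. If we also
prescribe the orders of contact with a line, at fixed and at moving points, we
obtain the \emph{relative} invariants $N_{d,\kk}(\alpha,\beta)$. They live on
the moduli spaces constructed by Andreas Gathmann \cite{Gat02}.

Following the Correspondence Theorem of Grigory Mikhalkin \cite{Mik05}, Hannah
Markwig and Johannes Rau expressed the absolute invariants as counts of
tropical curves with vertices of higher valence \cite{MR09}. Florian Block,
Gathmann, and Markwig \cite{BGM} then extended the floor diagrams of Erwan
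Brugall\'e and Mikhalkin \cite{BM,FM} to \emph{Psi-floor diagrams}. Their main
theorem says that the classical, tropical, and diagrammatic numbers agree:
\begin{equation} \label{eq-main}
  N_{d,\kk}(\alpha,\beta) = N^{\trop}_{d,\kk}(\alpha,\beta)
    = N^{\floor}_{d,\kk}(\alpha,\beta).
\end{equation}
Their proof is indirect. A recursion in the style of Caporaso and Harris
\cite{CH98} is derived for the first number from the degeneration theorem of
\cite{Gat02} and the descendant invariants of $\PP^1$. The same recursion is
then established for the third number, and the second is compared with the
third by means of an identity for Stirling numbers.

Direct correspondences have been found since, within larger theories. Andreas
Gross \cite{Gro18} uses intersection theory on tropicalizations of toroidal
embeddings. Travis Mandel and Helge Ruddat \cite{MRu} use toric degenerations
and logarithmic Gromov-Witten invariants. Renzo Cavalieri, Paul Johnson,
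Markwig, and Dhruv Ranganathan \cite{CJMR} obtain floor diagrams with
descendants for Hirzebruch surfaces from Jun Li's degeneration formula.

Our purpose is to prove \eqref{eq-main}, for all $d,\kk,\alpha,\beta$, without
any of these tools. We mark the points where a curve meets the three coordinate
lines. The invariant then becomes the degree of a map from a subvariety of
$M_{0,r}$ to a torus, and we count the preimages of a point that is far out in
the torus. They gather at finitely many boundary points, one for each tropical
curve, and near each of these the map is monomial. The same markings also
simplify the passage to floor diagrams. A floor of degree $d'$ has $d'$ labeled
upward and $d'$ labeled downward arms, and a horizontal edge arriving at it has
to pick one of $d'$ arms. This observation replaces both the Stirling numbers
and the invariants of $\PP^1$.

Besides Bertini's theorem and the projection formula we use only the following
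standard facts. The spaces $\Mbar_{0,r}(\PP^2,d)$ are proper Deligne-Mumford
stacks with the usual forgetful maps, and maps with smooth source are dense in
them \cite{FP97}. The space $\Mbar_{0,r}$ is smooth and projective, and its
boundary is a simple normal crossing divisor whose closed strata are the
products $\Mbar_\tau = \prod_V \Mbar_{0,\val V}$ over the vertices of the
stable trees $\tau$ \cite{Knu83}. Finally, the class $\psi_i$ on $\Mbar_{0,r}$
is base point free, and $\deg \psi_i^{r-3} = 1$ \cite{Kap93}.

The individual ideas have precedents, and our contribution is to put them
together in an elementary form that applies directly to the invariants of
\cite{BGM}. Curves with marked boundary points are parameterized by
$M_{0,r} \times (\CC^*)^2$ in the correspondence theorems of Gross
\cite{Gro16}, Ranganathan \cite{Ran17}, and Ilya Tyomkin \cite{Tyo17}. Together
with \cite{Gro18}, these are the closest to our approach. Lemma \ref{lem-psi}
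has logarithmic counterparts in \cite{MRu}. Lemma \ref{lem-flow} is a standard
tropical argument \cite{Mik05,GM08,MR09}. Lemma \ref{lem-degree} is a form of
the multiplicity formula of Sturmfels and Tevelev \cite{ST08}, see also
\cite{GRW} Theorem 8.4. The decomposition into floors follows \cite{BM,BGM},
and our floor trees are essentially the diagrams of \cite{CJMR}. All of these
statements are proved below.

In Section \ref{sec-class} we define the classical invariants and write them as
degrees. In Section \ref{sec-trop} we compute these degrees, which gives the
first equality in \eqref{eq-main}. Section \ref{sec-floor} contains the second
equality and the Caporaso-Harris formula.

\section{Descendant invariants of the plane} \label{sec-class}

\subsection{Absolute and relative invariants}

We work over $\CC$. Let $(z_0:z_1:z_2)$ be coordinates on $\PP^2$, let $H$ be
the line $z_1=0$, and let $T=(\CC^*)^2 \subset \PP^2$ be the torus with
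coordinates $(z_1/z_0,z_2/z_0)$.

\begin{notation}[Discrete data] \label{not-data}
  For a finitely supported sequence $c$ of non-negative integers we write
  $|c|=\sum c_i$, $Ic=\sum i\,c_i$, $I^c=\prod i^{c_i}$, and $c!=\prod c_i!$.
  Fix $d \ge 1$ and such sequences $\alpha=(\alpha_1,\alpha_2,\dots)$,
  $\beta=(\beta_1,\beta_2,\dots)$, and $\kk=(\kk_0,\kk_1,\dots)$ with
  \begin{equation} \label{eq-dim}
    I(\alpha+\beta)=d \qquad\text{and}\qquad I\kk+|\kk| = 2d-1+|\beta|.
  \end{equation}
  Set $n=|\kk| \ge 1$ and $l=|\alpha+\beta|$. Choose a tuple $(a_1,\dots,a_n)$
  in which each $k$ occurs $\kk_k$ times. Split $\{n+1,\dots,n+l\}$ into a set
  $F$ of \emph{fixed} indices and a set of \emph{free} indices, and give them
  weights $\mu_j$ so that $\alpha_k$ fixed and $\beta_k$ free indices have
  weight $k$.
\end{notation}

\begin{definition}[$\tilde N_{d,\kk}(\alpha,\beta)$ and
    $N_{d,\kk}(\alpha,\beta)$] \label{def-class}
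  Let $\Mbar_\mu \subset \Mbar_{0,n+l}(\PP^2,d)$ be the closure of the locus of
  maps $f$ with smooth source and $f^*H=\sum_{j>n} \mu_j x_j$. We set
  \[ \tilde N_{d,\kk}(\alpha,\beta) := \deg \Big(
       \prod_{i=1}^n \psi_i^{a_i} \ev_i^*[\text{point}] \cdot
       \prod_{j \in F} \ev_j^*[\text{line}] \cdot [\Mbar_\mu] \Big) \]
  and $N_{d,\kk}(\alpha,\beta) := \frac{n!}{\beta!\,\kk!} \, \tilde
  N_{d,\kk}(\alpha,\beta)$. For $\alpha=0$ and $\beta=(d)$, the degree of the
  same product on $\Mbar_{0,n}(\PP^2,d)$ is the \emph{absolute} invariant
  $\tilde N_{d,\kk}$, and $N_{d,\kk} := \frac{n!}{\kk!} \, \tilde N_{d,\kk}$.
\end{definition}

\subsection{The invariants as degrees of maps to a torus}

A general map in $\Mbar_\mu$ meets the lines $z_2=0$ and $z_0=0$ transversely,
in $2d$ distinct unmarked points. Let us mark these too.

\begin{construction}[The space $W$ and the map $u$] \label{con-w}
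  Set $r=n+l+2d$ and $s=2n-2+|\alpha|$. Define vectors $v_1,\dots,v_r \in
  \ZZ^2$ with sum zero as follows: $v_i=0$ for $i \le n$, $v_j=(-\mu_j,0)$ for
  $n<j \le n+l$, and the remaining ones are $d$ copies each of $(0,-1)$ and
  $(1,1)$. Let $W^\circ \subset \Mbar_{0,r}(\PP^2,d)$ be the locus of maps from
  $\PP^1$ that are given in the coordinates of $T$ by
  \begin{equation} \label{eq-f}
    f(t) = (f_1(t),f_2(t)) = c \cdot \prod_{k=1}^r (t-x_k)^{-v_k}
      \qquad\text{with } c \in T.
  \end{equation}
  Such a map is determined by its marked source and by $f(x_1)$, so that
  $W^\circ \cong M_{0,r} \times T$. The closure $W$ of $W^\circ$ has forgetful
  maps
  \[ \pi: W \to \Mbar_\mu \qquad\text{and}\qquad \rho: W \to \Mbar_{0,r}, \]
  and $\pi$ has degree $d!^2$. The ratios
  \[ u := \Big( \big( f(x_i)/f(x_1) \big)_{2 \le i \le n}, \;
                \big( f_2(x_j)/f_2(x_1) \big)_{j \in F} \Big) \]
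  do not depend on $c$, and hence define a morphism $u: M_{0,r} \to (\CC^*)^s$.

  Finally, let $Z \subset \Mbar_{0,r}$ be cut out by $a_i$ general members of
  $|\psi_i|$ for each $i \le n$, and set $Z^\circ = Z \cap M_{0,r}$. By
  Bertini's theorem $Z$ is smooth and transverse to all boundary strata. By
  \eqref{eq-dim} it has pure dimension $r-3-I\kk=s$.
\end{construction}

\begin{proposition} \label{prop-degree}
  The number $d!^2 \, \tilde N_{d,\kk}(\alpha,\beta)$ is the degree of $u:
  Z^\circ \to (\CC^*)^s$, i.e.\ the number of preimages of a general point.
\end{proposition}

To prove this we have to compare the Psi-classes of the three spaces.

\begin{lemma} \label{lem-psi}
  For $i \le n$, the pull-backs of the $i$-th cotangent line bundle along $\pi$
  and along $\rho$ both agree with that of $W$ on the open subset
  $\ev_i^{-1}(T)$.
\end{lemma}

\begin{proof}
  Take $(C,x_1,\dots,x_r,f) \in W$ with $f(x_i) \in T$. Let $\sigma: C \to \bar
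  C$ be the contraction performed by $\pi$ or by $\rho$, and set
  $E=\sigma^{-1}(\sigma(x_i))$. We have to show that $E$ is a point, for then
  the differential of $\sigma$ identifies the cotangent lines.

  We claim that $f$ is constant on $E$. For $\pi$ this is clear. For $\rho$,
  write our map as the central fiber of a family over a disc with coordinate
  $\delta$ whose other fibers lie in $W^\circ$. The stabilized family of curves
  is smooth over the disc near $\sigma(x_i)$, and no other marked section
  passes through this point. So near $\sigma(x_i)$ the meromorphic functions
  $f_1,f_2$ have zeros and poles only along the central fiber. Hence
  $f=\delta^w g$ with $w \in \ZZ^2$ and a holomorphic map $g$ to $T$. Along the
  section $x_i$ the map $f$ has a limit in $T$, so $w=0$. Thus $f=g \circ
  \sigma$ near $E$, which proves the claim.

  It follows that $x_i$ is the only marked point on $E$: the points that are
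  kept have distinct images in $\bar C$, and those that are forgotten are not
  mapped to $T$. So if $E$ were a curve, it would be a contracted tree with one
  marked point, attached to the rest of $C$ at one node. This contradicts
  stability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-degree}]
  Let $\ev: W \to (\PP^2)^n \times H^F$ be the evaluation map, and let $p$ be a
  general point of its target. By the projection formula, $d!^2 \, \tilde
  N_{d,\kk}(\alpha,\beta)$ is the degree of $\prod_i \pi^*\psi_i^{a_i}$ on
  $\ev^{-1}(p)$. By Lemma \ref{lem-psi} we may replace $\pi$ by $\rho$ here.
  The classes $\rho^*\psi_i$ are base point free, so by Bertini's theorem the
  intersection $\rho^{-1}(Z) \cap \ev^{-1}(p)$ is finite, reduced, and disjoint
  from the lower-dimensional set $W \setminus W^\circ$. As $W^\circ \cong
  M_{0,r} \times T$, it is in bijection with a general fiber of $u|_{Z^\circ}$.
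\end{proof}

\begin{remark}[The absolute case] \label{rem-abs}
  For $\alpha=0$ and $\beta=(d)$ the forgetful map $W \to \Mbar_{0,n}(\PP^2,d)$
  has degree $d!^3$, and both proofs apply to it in place of $\pi$. Hence
  $d!\,\tilde N_{d,\kk} = \tilde N_{d,\kk}(0,(d))$, i.e.\ $N_{d,\kk} =
  N_{d,\kk}(0,(d))$. The absolute tropical and diagrammatic numbers of
  \cite{BGM} are $N^{\trop}_{d,\kk}(0,(d))$ and $N^{\floor}_{d,\kk}(0,(d))$ by
  definition. So from now on it is enough to treat the relative case.
\end{remark}

\section{Tropical descendant invariants} \label{sec-trop}

\subsection{Tropical curves and their multiplicities}

A \emph{labeled tropical curve} is a metric tree $\Gamma$ with unbounded ends
$x_1,\dots,x_r$ and vertices of valence at least $3$, together with a
continuous map $h: \Gamma \to \RR^2$ that is affine on every edge. We require
that the end $x_k$ has direction vector $v_k$, and that the outgoing direction
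vectors at every vertex add up to zero (\emph{balancing}). We call
$x_1,\dots,x_n$ the \emph{contracted} ends, the $x_j$ with $j \in F$ the
\emph{fixed} ends, and all others the \emph{free} ends. The vertices
$V_1,\dots,V_n$ adjacent to the contracted ends are called \emph{marked}, and
the second coordinate of $\RR^2$ is called the \emph{height}.

By balancing, the direction vector $v_e$ of a bounded edge $e$ is the sum of
the $v_k$ over the ends on the side that $e$ points to. So a labeled curve is
the same as a stable tree $\tau$, a vector $\ell$ of positive edge lengths, and
a point $h(x_1)$. Given points $p_1,\dots,p_n \in \RR^2$ and numbers $y_j$ for
$j \in F$, consider the conditions
\begin{equation} \label{eq-cond}
  h(x_i)=p_i \text{ for } i \le n, \qquad
  x_j \text{ has height } y_j \text{ for } j \in F.
\end{equation}
The first one fixes $h(x_1)$. After subtracting it, the others take the form
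$A_\tau \ell = \xi$, where $\xi \in \RR^s$ lists the differences $p_i-p_1$ and
$y_j-\operatorname{height}(p_1)$. The integer matrix $A_\tau$ has a column for
each bounded edge $e$. If $e$ points away from $x_1$, this column has the entry
$v_e$ at each contracted end beyond $e$, the second coordinate of $v_e$ at each
fixed end beyond $e$, and zeros elsewhere.

We assume that the conditions are in \emph{general position}, by which we mean
that $\xi$ is not in the image of any non-surjective $A_\tau$. This excludes
finitely many proper linear subspaces. Let $\T$ be the set of labeled curves
that satisfy \eqref{eq-cond} and have $\val V_i=a_i+3$ for all $i \le n$. For
such a curve $A_\tau$ is surjective, so the $V_i$ are distinct and there are at
least $s$ bounded edges. As the number of bounded edges is $r-3-\sum_V (\val
V-3)$, all unmarked vertices are $3$-valent and $A_\tau$ is invertible. In
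particular $\T$ is finite.

\begin{definition}[$\tilde N^{\trop}_{d,\kk}(\alpha,\beta)$ and
    $N^{\trop}_{d,\kk}(\alpha,\beta)$] \label{def-trop}
  For an unmarked vertex $V$ let $\mult V = |\det(v,v')|$, where $v,v'$ are two
  of its three direction vectors. We set
  \[ \tilde N^{\trop}_{d,\kk}(\alpha,\beta) := \sum_C \frac{\nu_C}{I^\alpha}
       \prod_{V \text{ unmarked}} \mult V. \]
  Here $C$ runs over the isomorphism classes of curves obtained from $\T$ by
  dropping the labels of the last $2d$ ends, and $1/\nu_C$ is the number of
  permutations of the unlabeled ends of $C$ that preserve their vertices and
  directions. To define $N^{\trop}_{d,\kk}(\alpha,\beta)$ we drop the labels of
  all free ends instead, and also sum over the $n!/\kk!$ possible tuples
  $(a_1,\dots,a_n)$.
\end{definition}

These counts are locally constant at configurations that are general in the
sense of \cite{MR09,BGM}, so nothing is lost by our choice of general position.

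\begin{lemma} \label{lem-flow}
  Every curve in $\T$ has the following properties.
  \begin{enumerate}
  \item[(a)] If we remove the marked vertices and the contracted ends, each
    remaining connected component contains exactly one free end.
  \item[(b)] We have $|\det A_\tau| = \frac 1{I^\alpha} \prod_{V \text{
    unmarked}} \mult V$. In particular, no $\mult V$ is zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take the edge lengths and the positions of the unmarked vertices as unknowns,
  with $h(V_i)=p_i$ as constants. Impose the two equations $h(V')-h(V)=\ell_e
  v_e$ for every bounded edge $e$ from $V$ to $V'$, and the height equation for
  every fixed end. Summing along the paths from $V_1$ and eliminating the
  positions turns this system into $A_\tau \ell=\xi$ by unimodular operations.
  So its matrix is square, with determinant $\pm\det A_\tau \neq 0$.

  This matrix is block diagonal, with one block for each component in (a), and
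  so all blocks are square. A component with $k$ vertices and $b$ free ends has
  $2k+1-b$ other edges. Each of these contributes one more equation than
  unknowns, and the vertices contribute $2k$ unknowns. Hence $b=1$, which is
  (a).

  Now orient each component towards its free end. Then every unmarked vertex has
  two incoming edges, and every bounded edge or fixed end is incoming at
  exactly one unmarked vertex. Group the position of each such vertex $V$ with
  the lengths and equations of its incoming edges. Ordering the vertices along
  the orientation makes the matrix block triangular. Up to sign, the block of
  $V$ has determinant $\det(v,v')$, where $v,v'$ are the incoming directions,
  except that a fixed end enters with $(1,0)$ instead of $(\mu_j,0)$. This
  gives (b).
\end{proof}

We call the orientation in this proof the \emph{flow}. Following the two
incoming edges backwards, we see that every unmarked vertex lies on a path
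between two marked vertices or fixed ends. So even after dropping labels of
free ends, an automorphism of the curve fixes all vertices. A curve $C$ in
Definition \ref{def-trop} therefore has $1/\nu_C$ automorphisms, and comes from
$d!^2\,\nu_C$ elements of $\T$ (resp.\ from $d!^2\,\beta!\,\nu_C$ elements if
all free ends are unlabeled). With Lemma \ref{lem-flow} (b) we conclude that
\begin{equation} \label{eq-labeled}
  \tilde N^{\trop}_{d,\kk}(\alpha,\beta)
    = \frac 1{d!^2} \sum_{\T} |\det A_\tau|, \qquad
  N^{\trop}_{d,\kk}(\alpha,\beta)
    = \frac 1{\beta!} \sum_{(a_1,\dots,a_n)}
      \tilde N^{\trop}_{d,\kk}(\alpha,\beta).
\end{equation}

\subsection{The equality $N^{\trop}_{d,\kk}(\alpha,\beta) =
  N_{d,\kk}(\alpha,\beta)$}

\begin{theorem} \label{thm-corr}
  For all conditions in general position and every order of $a_1,\dots,a_n$ we
  have $\tilde N^{\trop}_{d,\kk}(\alpha,\beta) = \tilde
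  N_{d,\kk}(\alpha,\beta)$. Hence also $N^{\trop}_{d,\kk}(\alpha,\beta) =
  N_{d,\kk}(\alpha,\beta)$.
\end{theorem}

The proof rests on the following way to compute the degree of a map to a torus.
For an integer matrix $A$ we write $\varepsilon^A$ for the tuple of monomials
in $\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$ whose exponents are the
rows of $A$.

\begin{lemma} \label{lem-degree}
  Let $Z$ be smooth and projective of pure dimension $s$, let $Z^\circ$ be the
  complement of a simple normal crossing divisor, and let $u: Z^\circ \to
  (\CC^*)^s$ be a morphism. Near any $z \in Z$ write $u=g \cdot
  \varepsilon^{-A_z}$, where $\varepsilon_1,\dots,\varepsilon_k$ are local
  equations of the branches of the divisor through $z$, and $g$ is a tuple of
  units. Assume that $\xi \in \RR^s$ is not in the image of any non-surjective
  $A_z$. Then
  \[ \deg u = \sum_{z \in Q} |\det A_z|, \]
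  where $Q$ is the finite set of points $z$ such that $A_z$ is invertible and
  $A_z^{-1}\xi \in \RR_{>0}^s$.
\end{lemma}

\begin{proof}
  Choose general points $w_1,w_2,\ldots \in (\CC^*)^s$ with $\log|w_m| = m\xi +
  O(1)$. Suppose that a subsequence of preimages $z_m \in u^{-1}(w_m)$
  converges to $z \in Z$. Then
  \[ m\xi = A_z \big( -\log|\varepsilon(z_m)| \big) + O(1), \]
  so $\xi$ lies in the closed cone spanned by the columns of $A_z$. By
  assumption $A_z$ is then surjective, and hence invertible since $k \le s$.
  Moreover, $\xi$ lies in no proper face of the cone, because omitting columns
  of $A_z$ gives the matrices of nearby points. Thus $z \in Q$. As $Z$ is
  compact, any given neighborhood of $Q$ contains all of $u^{-1}(w_m)$ for
  large $m$.

  Near $z \in Q$ the functions $\eta = \varepsilon \cdot \exp(-A_z^{-1}\log g)$
  are holomorphic coordinates in which $u=\eta^{-A_z}$. The equation
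  $\eta^{-A_z}=w_m$ has exactly $|\det A_z|$ solutions in $(\CC^*)^s$. They all
  satisfy $-\log|\eta| = mA_z^{-1}\xi+O(1)$, and so they tend to $0$. Hence for
  large $m$ exactly $|\det A_z|$ preimages of $w_m$ lie near $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-corr}]
  We apply Lemma \ref{lem-degree} to the data of Construction \ref{con-w}.
  Consider the boundary divisor of $\Mbar_{0,r}$ where the points $x_k$ with $k
  \in J$ come together, with $1 \notin J$. A transverse arc is given by
  $x_k=\varepsilon c_k$ for $k \in J$ and $x_k=c_k$ otherwise, with general
  constants $c_k$. By \eqref{eq-f}, the order of $f(x_i)/f(x_1)$ in
  $\varepsilon$ is $-\sum_{k \in J} v_k$ if $i \in J$, and zero otherwise. The
  same holds for $f_2(x_j)/f_2(x_1)$ with the second coordinate of this sum.
  As $Z$ is transverse to the boundary, this says that $A_z=A_\tau$ for every
  $z \in Z$ with dual tree $\tau$. So Proposition \ref{prop-degree} and Lemma
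  \ref{lem-degree} give
  \[ d!^2 \, \tilde N_{d,\kk}(\alpha,\beta)
       = \sum_\tau |\det A_\tau| \cdot \#(Z \cap \Mbar_\tau), \]
  summed over all $\tau$ such that $A_\tau$ is invertible and $A_\tau^{-1}\xi$
  is positive. Each such tree carries a unique labeled curve satisfying
  \eqref{eq-cond}, and its vertices $V_i$ are distinct. The number $\#(Z \cap
  \Mbar_\tau)$ is the degree of $\prod_i \psi_i^{a_i}$ on $\prod_V \Mbar_{0,\val
  V}$. It is $1$ if $\val V_i=a_i+3$ for all $i$, and $0$ otherwise. Hence the
  sum equals $\sum_\T |\det A_\tau|$, and the theorem follows from
  \eqref{eq-labeled}.
\end{proof}

\section{The count of Psi-floor diagrams} \label{sec-floor}

\subsection{Psi-floor diagrams and floor trees}

We first recall the diagrams of \cite{BGM} Sections 4.1 and 4.3, taking the
ends and the edge choice as part of the data.

\begin{definition}[$N^{\floor}_{d,\kk}(\alpha,\beta)$] \label{def-floor}
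  A \emph{Psi-floor diagram} $\D$ is a tree on a linearly ordered vertex set,
  with positive integer edge weights $\omega(e)$ and a pair $(d_v,a_v) \neq
  (0,0)$ of non-negative integers at each vertex $v$. For each $k$ there are
  $\alpha_k$ fixed and $\beta_k$ free unlabeled ends of weight $k$ attached to
  the vertices. Every vertex $v$ has a set $C(v)$ of adjacent edges and free
  ends, said to be \emph{chosen at $v$}. No edge is chosen twice, and if
  $d_v=0$ then all edges and ends at $v$ belong to $C(v)$. Moreover:
  \begin{enumerate}
  \item[(D1)] the total weight of the ends at $v$ and of the edges from $v$ to
    larger vertices exceeds the total weight of the edges from $v$ to smaller
    vertices by $d_v$;
  \item[(D2)] exactly $a_v+2-2d_v$ edges and ends are chosen at $v$.
  \end{enumerate}
  Let $\theta_v$ be the number of edges and ends at $v$ that are not chosen at
  $v$, and let $c(v)_k$ be the number of ends of weight $k$ in $C(v)$. With
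  $0^0=1$, the \emph{multiplicity} of $\D$ is
  \[ \mu(\D) := I^\beta \prod_{\text{edges } e} \omega(e)^2 \;
       \prod_v \bigg( \frac{d_v^{\theta_v}}{d_v!^2} \cdot \frac 1{c(v)!}
       \prod_{e \in C(v)} \frac 1{\omega(e)} \bigg). \]

  To \emph{mark} $\D$, insert a white vertex with $(d_v,a_v)=(0,0)$ into every
  edge and free end that is chosen nowhere. Then extend the linear order so
  that a white vertex on an edge lies between its two neighbors, and one on an
  end comes after its neighbor. Finally, label the fixed ends by $F$,
  respecting the weights. The number $N^{\floor}_{d,\kk}(\alpha,\beta)$ is the
  sum of $\mu(\D)$ over the isomorphism classes of marked diagrams that have
  $\kk_k$ vertices with $a_v=k$ for each $k$, white vertices included.
\end{definition}

\begin{remark} \label{rem-conv}
  In the notation of \cite{BGM} the ends are recorded by sequences $\alpha(v)$
  and $\beta(v)$, the labels of the fixed ends by the order of the
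  $\alpha$-vertices, and we have $\theta_v=i(v)+o(v)$ and $\mu(\D) =
  \mu^{\mathrm{rel}}(\D) \, \mu^{\mathrm{rel}}(\mathcal C)$. At vertices with
  $d_v=0$ we follow the conventions used in the proofs of that paper. Its
  printed definitions (in the arXiv version) differ slightly: edges leading to
  such a vertex are left out of $i(v)$ and $o(v)$, and the valence condition,
  the factor $I^\beta$, and the marking are not adapted to the ends at such a
  vertex. Example \ref{ex-conic} shows that \eqref{eq-main} would fail with the
  literal reading.
\end{remark}

The multiplicity becomes simpler if we treat the white vertices like all others
and label the free ends.

\begin{definition}[Floor trees] \label{def-tree}
  A \emph{floor tree} $S$ for $(a_1,\dots,a_n)$ is a tree on the ordered vertex
  set $\{1,\dots,n\}$ with positive integer edge weights, integers $d_i \ge 0$,
  and labeled ends $x_{n+1},\dots,x_{n+l}$ of weights $\mu_j$. Every edge is
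  chosen at exactly one of its vertices, every free end is chosen at its
  vertex, no fixed end is chosen, and (D1) and (D2) hold. Its \emph{weight} is
  \[ w(S) := \prod_{\text{edges } e} \omega(e) \;
       \prod_{i=1}^n \frac{d_i^{\theta_i}}{d_i!^2}. \]
\end{definition}

Note that summing (D1) over all vertices gives $\sum d_i = I(\alpha+\beta)$,
and summing (D2) gives the second equation of \eqref{eq-dim}.

\begin{lemma} \label{lem-dict}
  We have $\beta! \, N^{\floor}_{d,\kk}(\alpha,\beta) = \sum_{(a_1,\dots,a_n)}
  \sum_S w(S)$, where $S$ runs over the floor trees for $(a_1,\dots,a_n)$.
\end{lemma}

\begin{proof}
  The free ends of a marked diagram can be labeled in $\beta!/\prod_v c(v)!$
  ways. Each labeling gives a floor tree if we declare both sides of every
  white vertex to be chosen at that vertex. Conversely, in a floor tree of
  non-zero weight everything adjacent to a vertex with $d_i=0$ is chosen there,
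  so no two such vertices are adjacent. If also $a_i=0$, then by (D2) and (D1)
  the vertex is $2$-valent, with one edge to a smaller vertex, and one edge to
  a larger vertex or one free end of the same weight. So it can be regarded as
  a white vertex. Thus every floor tree of non-zero weight arises exactly once.

  An edge of $\D$ contributes $\omega$ to $\mu(\D)$ if it is chosen and
  $\omega^2$ otherwise. A free end contributes $1$ if it is chosen and $\omega$
  otherwise. This is one factor $\omega$ for each edge of $S$, and so $\mu(\D)
  = w(S)/\prod_v c(v)!$.
\end{proof}

\subsection{The equality $N^{\floor}_{d,\kk}(\alpha,\beta) =
  N^{\trop}_{d,\kk}(\alpha,\beta)$}

\begin{theorem} \label{thm-floor}
  For every order of $a_1,\dots,a_n$ we have
  \begin{equation} \label{eq-trees}
    \tilde N^{\trop}_{d,\kk}(\alpha,\beta) = \sum_S w(S),
  \end{equation}
  summed over the floor trees for $(a_1,\dots,a_n)$. Consequently,
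  \[ N^{\floor}_{d,\kk}(\alpha,\beta) = N^{\trop}_{d,\kk}(\alpha,\beta)
       = N_{d,\kk}(\alpha,\beta). \]
\end{theorem}

\begin{proof}
  The second statement follows from the first by Lemma \ref{lem-dict}, equation
  \eqref{eq-labeled}, and Theorem \ref{thm-corr}. By that theorem we may prove
  \eqref{eq-trees} for any conditions in general position. We choose them so
  that the heights of the $p_i$ and the numbers $y_j$ are distinct and lie in
  $[0,1]$, and so that $p_{i+1}$ is more than $2dr$ to the left of $p_i$.

  \textbf{Step 1: All vertices of a curve in $\T$ have height in $[0,1]$.}
  Suppose that a highest vertex $V$ has height greater than $1$. Then $V$ is
  unmarked. As $\mult V \neq 0$, it has an edge pointing upwards. Any such edge
  is an end of direction $(1,1)$, and by Lemma \ref{lem-flow} (a) there is only
  one. By balancing, one of the other two edges is horizontal. It is neither a
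  second free end nor, because of its height, a fixed end. So it leads to
  another highest vertex, which has an end of direction $(1,1)$ as well. This
  contradicts Lemma \ref{lem-flow} (a). The argument for a lowest vertex is the
  same.

  \textbf{Step 2: From curves to floor trees.} Remove the contracted ends and
  the interiors of all horizontal edges and ends, and call the remaining
  connected components \emph{floors}. Every direction vector is a sum of some
  of the $v_k$, so its first coordinate has absolute value at most $d$. By Step
  1 a non-horizontal bounded edge has length at most $1$. Hence the vertices of
  a floor are within horizontal distance $dr$ of each other, and at most one of
  them is marked.

  Consider a connected component of a floor minus its marked vertex, if there
  is one. Each of its vertices has an upward and a downward edge, so its leaves
  are free ends or edges at the marked vertex. There is at most one leaf of the
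  first kind by Lemma \ref{lem-flow} (a), and at most one of the second kind
  since $\Gamma$ is a tree. So the component is a path from a marked vertex to
  an end of direction $(1,1)$ or $(0,-1)$. We call it an \emph{arm}. By
  balancing, the second coordinate of the direction is constantly $1$ or $-1$
  along an arm, and each $V_i$ has the same number $d_i \ge 0$ of upward and
  downward arms.

  The flow runs along each arm towards its end. So the horizontal edge at an
  unmarked vertex $V$ is incoming, and its weight (the absolute value of the
  first coordinate of its direction) equals $\mult V$. It follows that every
  bounded horizontal edge flows from a marked vertex to an arm, that the free
  horizontal ends start at marked vertices, and that the fixed ends are
  attached to arms.

  Now shrink the floor of $V_i$ to a vertex $i$, and declare the horizontal
  edges and ends at $V_i$ to be chosen at $i$. The result is a floor tree $S$:
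  condition (D1) is the balancing of the floor in the first coordinate, and
  (D2) says that $\val V_i=a_i+3$. Each edge and each fixed end of $S$ accounts
  for exactly one unmarked vertex, so Lemma \ref{lem-flow} (b) gives $|\det
  A_\tau| = \prod_{\text{edges } e} \omega(e)$.

  \textbf{Step 3: From floor trees to curves.} Let us count the curves in $\T$
  with a given floor tree $S$. The last $2d$ labels can be distributed to the
  floors in $d!^2/\prod_i d_i!^2$ ways. The height of every horizontal edge and
  end is known: it is that of $p_k$ if it is chosen at $k$, and $y_j$ for the
  fixed end $x_j$. Each of the $\theta_i$ edges and ends at $i$ that are not
  chosen there must meet an upward arm if it is higher than $p_i$, and a
  downward arm if it is lower. Either way there are $d_i$ possibilities.

  Any such choices give exactly one curve in $\T$. Indeed, the heights of the
  edges meeting an arm are distinct, so they determine the order of its
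  vertices and the lengths of its edges. The directions along the arm follow by
  balancing, starting from its end, and the balancing at $V_i$ is (D1). The
  vertices of the $i$-th floor then lie within horizontal distance $dr$ of
  $p_i$, so the horizontal edges get positive lengths. Therefore $S$
  contributes
  \[ \frac{d!^2}{\prod_i d_i!^2} \cdot \prod_i d_i^{\theta_i} \cdot
       \prod_{\text{edges } e} \omega(e) = d!^2 \, w(S) \]
  to $\sum_\T |\det A_\tau|$. By \eqref{eq-labeled} this proves
  \eqref{eq-trees}.
\end{proof}

\begin{example} \label{ex-conic}
  Let $d=2$, $\kk=(0,1,1)$, $\alpha=0$, and $\beta=(2)$. Each order of the
  Psi-powers admits one floor tree, with both ends at the vertex $2$. For
  $(a_1,a_2)=(1,2)$ it has $d_1=d_2=1$ and an edge of weight $1$ chosen at $1$,
  so $w(S)=1$. For $(a_1,a_2)=(2,1)$ it has $d_1=2$, $d_2=0$, and an edge of
  weight $2$ chosen at $2$, so again $w(S) = 2 \cdot 2^1/2!^2 = 1$. By Remark
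  \ref{rem-abs} we obtain $\tilde N_{2,\kk}=\frac 12$ and $N_{2,\kk}=1$.
  Leaving the edge of the second tree out of $\theta_1$ would give the wrong
  value $\frac 34$ for $N_{2,\kk}$.
\end{example}

\subsection{The Caporaso-Harris formula}

The proof of \eqref{eq-main} is complete. The recursion on which the original
proof was based now follows for all three kinds of numbers at once. We write
$e_k$ for the $k$-th unit sequence, and $\binom{c}{c^1,\dots,c^t} =
c!/(c^1! \cdots c^t! \, (c-\sum_i c^i)!)$ for sequences $c,c^1,\dots,c^t$.

\begin{corollary}[Caporaso-Harris formula] \label{cor-ch}
  If $\kk_a>0$ then
  \begin{align*}
    \tilde N_{d,\kk}(\alpha,\beta)
      &= \sum \frac{m^1 \cdots m^t}{t'!\,(t-t')!} \,
         \frac{{d'}^{|\alpha'|+t-t'}}{d'!^2}
         \binom{\alpha}{\alpha^1,\dots,\alpha^t}
         \binom{\beta}{\beta^1,\dots,\beta^t}
         \binom{\kk-e_a}{\kk^1,\dots,\kk^t} \\
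      &\qquad \cdot \prod_{i \le t'}
           \tilde N_{d^i,\kk^i}(\alpha^i+e_{m^i},\beta^i)
         \prod_{t'<i \le t}
           \tilde N_{d^i,\kk^i}(\alpha^i,\beta^i+e_{m^i}).
  \end{align*}
  The sum runs over all $0 \le t' \le t$, positive integers $d^i,m^i$, and
  sequences $\alpha^i,\beta^i,\kk^i$ for which every invariant on the right
  satisfies \eqref{eq-dim}, $\sum \kk^i=\kk-e_a$, and $d'=d-\sum d^i$,
  $\alpha'=\alpha-\sum \alpha^i$, $\beta'=\beta-\sum \beta^i$ are non-negative.
\end{corollary}

\begin{proof}
  Use \eqref{eq-trees} with $a_n=a$, and delete the vertex $n$ from a floor
  tree. Let $d'=d_n$, and let $\alpha',\beta'$ describe the ends at $n$. We are
  left with $t$ floor trees, each with a new end of some weight $m^i$. This end
  is fixed for the $t'$ trees whose edge was chosen at $n$, and free for the
  others. So $\theta_n=|\alpha'|+t-t'$, and the deleted vertex and its edges
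  contribute $m^1 \cdots m^t \, {d'}^{\theta_n}/d'!^2$ to the weight.

  Conversely, any $t$ floor trees with data as in the statement can be joined
  at a new largest vertex. Indeed, subtracting the equations \eqref{eq-dim} of
  the pieces from those of the whole gives $I(\alpha'+\beta')-\sum m^i=d'$ and
  $t'+|\beta'|=a+2-2d'$, which are (D1) and (D2) at this vertex. The
  multinomial coefficients distribute the labeled ends and the vertices
  $1,\dots,n-1$ to the pieces, and dividing by $t'!\,(t-t')!$ removes the
  numbering of the pieces.
\end{proof}

Multiplying by $(n-1)!/(\beta!\,(\kk-e_a)!)$ and summing over $a$ gives the
version of this formula for the numbers $N_{d,\kk}(\alpha,\beta) =
N^{\floor}_{d,\kk}(\alpha,\beta)$ in \cite{BGM} Sections 2.3 and 4.4.

\begin{thebibliography}{CJMR21}

\bibitem[BGM12]{BGM} F.~Block, A.~Gathmann, and H.~Markwig, \emph{Psi-floor
  diagrams and a Caporaso-Harris type recursion}, Israel J. Math. \textbf{191}
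  (2012), arXiv:1003.2067.

\bibitem[BM09]{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions
  of tropical curves: the planar case}, Proceedings of G\"okova
  Geometry-Topology Conference 2008 (2009), 64--90.

\bibitem[CH98]{CH98} L.~Caporaso and J.~Harris, \emph{Counting plane curves of
  any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CJMR21]{CJMR} R.~Cavalieri, P.~Johnson, H.~Markwig, and
  D.~Ranganathan, \emph{Counting curves on Hirzebruch surfaces: tropical
  geometry and the Fock space}, Math. Proc. Cambridge Philos. Soc. \textbf{171}
  (2021), arXiv:1706.05401.

\bibitem[FM10]{FM} S.~Fomin and G.~Mikhalkin, \emph{Labeled floor diagrams for
  plane curves}, J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps
  and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997),
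  45--96.

\bibitem[Gat02]{Gat02} A.~Gathmann, \emph{Absolute and relative Gromov-Witten
  invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002),
  171--203.

\bibitem[GM08]{GM08} A.~Gathmann and H.~Markwig, \emph{Kontsevich's formula and
  the WDVV equations in tropical geometry}, Adv. Math. \textbf{217} (2008),
  537--560.

\bibitem[Gro16]{Gro16} A.~Gross, \emph{Correspondence theorems via
  tropicalizations of moduli spaces}, Commun. Contemp. Math. \textbf{18}
  (2016), arXiv:1406.1999.

\bibitem[Gro18]{Gro18} A.~Gross, \emph{Intersection theory on tropicalizations
  of toroidal embeddings}, Proc. Lond. Math. Soc. \textbf{116} (2018),
  arXiv:1510.04604.

\bibitem[GRW16]{GRW} W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and
  tropicalizations}, Adv. Math. \textbf{294} (2016), arXiv:1404.7044.

\bibitem[Kap93]{Kap93} M.~Kapranov, \emph{Veronese curves and
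  Grothendieck-Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom.
  \textbf{2} (1993), 239--262.

\bibitem[Knu83]{Knu83} F.~Knudsen, \emph{The projectivity of the moduli space
  of stable curves II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[MRu20]{MRu} T.~Mandel and H.~Ruddat, \emph{Descendant log
  Gromov-Witten invariants for toric varieties and tropical curves}, Trans.
  Amer. Math. Soc. \textbf{373} (2020), arXiv:1612.02402.

\bibitem[MR09]{MR09} H.~Markwig and J.~Rau, \emph{Tropical descendant
  Gromov-Witten invariants}, Manuscripta Math. \textbf{129} (2009),
  arXiv:0809.1102.

\bibitem[Mik05]{Mik05} G.~Mikhalkin, \emph{Enumerative tropical algebraic
  geometry in $\RR^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[Ran17]{Ran17} D.~Ranganathan, \emph{Skeletons of stable maps I:
  rational curves in toric varieties}, J. Lond. Math. Soc. \textbf{95} (2017),
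  arXiv:1506.03754.

\bibitem[ST08]{ST08} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for
  tropical varieties}, Math. Res. Lett. \textbf{15} (2008), arXiv:0704.3471.

\bibitem[Tyo17]{Tyo17} I.~Tyomkin, \emph{Enumeration of rational curves with
  cross-ratio constraints}, Adv. Math. \textbf{305} (2017), arXiv:1509.07453.

\end{thebibliography}

\end{document}
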